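\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

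\title{Thermalization Without Time Reversal:\\
High-Precision Thermal State Preparation with Three Ancilla Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum system can be driven toward its thermal state by repeated interactions with a resettable qubit. Such routines need only forward, uncontrolled evolution under the system Hamiltonian $H_S$. However, their fixed point is biased at nonzero coupling, and the best known bounds on the total simulation time grow as $1/\epsilon$ in the trace norm error $\epsilon$. We show that the bias can be cancelled to exponential accuracy with the same access to $H_S$. For any $n$-qubit Hamiltonian, our routine prepares the thermal state at inverse temperature $\beta$ in expected total simulation time
$\Ot\big(\beta\lambda^{-2}(n+\beta\|H_S\|+\log^6(1/\epsilon))\big)$,
where $\lambda$ is the spectral gap of the associated detailed-balance Lindbladian. It uses one environment qubit, together with two further qubits that take part in a constant expected number of heralded correction steps. With the environment qubit alone and no measurements, the same bound holds with $1/\epsilon$ in place of $\log^6(1/\epsilon)$. For spin chains at any fixed temperature, the best previous one-ancilla bound $\Ot(n^6/\epsilon)$ becomes $\Ot(n^3+n^2/\epsilon)$ with one ancilla and $n^3\,\mathrm{polylog}(n/\epsilon)$ with three. For global random interactions we bound $\lambda$ for every Hamiltonian and every finite $\beta$, with no knowledge of the eigenvalues.
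\end{abstract}

\tableofcontents

\section{Introduction}

Thermal states $e^{-\beta H_S}/\Tr e^{-\beta H_S}$ are the starting point for quantum simulations of matter in equilibrium. They can be prepared by simulating a Lindbladian that satisfies Kubo--Martin--Schwinger (KMS) detailed balance \cite{CKG,DLL}. Since the thermal state is then exactly stationary, the cost is polylogarithmic in $1/\epsilon$. The circuits, however, evolve under $H_S$ both forward and backward in time, controlled on multi-qubit registers.

An older and simpler idea is to couple the system to a small environment, evolve forward, reset the environment and repeat \cite{TD}. Hagan and Wiebe \cite{HW} analyzed this process for a one-qubit environment with a random gap and a random interaction. Their zero knowledge theorem applies to non-degenerate Hamiltonians of dimension $d$ and inputs that commute with $H_S$. It reaches the fixed point of an effective Markov chain, under which the thermal state is approximately stationary, in total simulation time
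\begin{equation}\label{eq:HW}
\Ot\left(\frac{d^{16}\|H_S\|^7}{\delta_{\min}^8\,\epsilon^6\,\widetilde\lambda_\star(\beta)^7}\right).
\end{equation}
Here $\delta_{\min}$ is the smallest spacing between distinct eigenvalue differences, and $\widetilde\lambda_\star(\beta)$ is a Markov chain gap that they evaluate only at $\beta=\infty$.

Later work introduced local couplings that are switched on and off smoothly \cite{HPP,LA,DZPL}. With one ancilla, the dependence on the error fell to $\epsilon^{-4}$ \cite{Slezak}, then to $\epsilon^{-2}$ \cite{WD}, and then to $\epsilon^{-1}$ \cite{CDZ}. The last step uses a random interaction time to suppress the effect of the Lamb shift, as do \cite{LA,Ong}. Most recently, Ding, Li and Zhang \cite{DLZ} obtained $\Ot(n/\epsilon)$ for spin chains with $\Theta(n)$ ancillas. Polylogarithmic dependence is known for certain gapped ground states \cite{WD}, but at finite temperature all of these bounds are at least linear in $1/\epsilon$. At coupling $\alpha$ the bias of the fixed point is of order $\alpha^2$, while equilibration takes of order $\alpha^{-2}$ interactions. Chen, Ding and Zhang ask whether efficient high-accuracy preparation is possible with system-bath interactions \cite[Q1]{CDZ}, and \cite{DLZ} singles out the factor $1/\epsilon$ as the remaining difference from Lindbladian algorithms.

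We remove this factor by allowing two more ancilla qubits and a measurement that can call for a restart. The coupling then needs to be only polylogarithmically small in $\epsilon$. On rare occasions an interaction is replaced by a measurement whose outcomes, taken together, preserve the thermal state exactly. Accepting these outcomes with unequal probabilities cancels the bias of the ordinary interactions. The bias thus turns into a constant probability of having to start again.

Several ingredients are borrowed. The basic interaction is a variant of those in \cite{DZPL,CDZ}, and its frequency distribution comes from \cite{CKG}. The perturbed fixed point in Lemma~\ref{lem:fixed} follows the idea of \cite{LA,CDZ,Ong}. Working in a Gibbs-weighted norm and absorbing the Lamb shift into dephasing, as in Lemma~\ref{lem:contract}, is the strategy of \cite{DLZ}, whose estimates rely on one-dimensional locality. We give short proofs that assume no locality. The correction in Section~\ref{sec:cancel} is, to our knowledge, new. It starts from signed decompositions like those of probabilistic error cancellation \cite{TBG}, but it removes the signs and outputs a state. It also uses Crooks' reversal of a quantum operation \cite{Crooks}, and it resembles Fill's perfect sampler \cite{Fill} in trading bias for rejection.

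\subsection{Main Results}

Section~\ref{sec:weak} analyzes a single interaction and Section~\ref{sec:cancel} builds the correction. Section~\ref{sec:general} contains the results for arbitrary Hamiltonians. Theorem~\ref{thm:one} uses one ancilla and no measurements. Theorem~\ref{thm:three}, our main result, uses three ancillas and has cost polylogarithmic in $1/\epsilon$. Both allow any input state and any degeneracies, and both are stated for discrete circuits, so there is no further Trotter error between $H_S$ and the coupling.

Theorem~\ref{thm:zero} returns to the zero knowledge setting of \cite{HW} and bounds the spectral gap at every finite $\beta$. Uniformly in $\beta$, it replaces Eq.~\eqref{eq:HW} by $\Ot(d^2\|H_S\|^3/(\delta_{\min}^4\epsilon))$ with one ancilla and by $\Ot(d^2\|H_S\|^3/\delta_{\min}^4)$ with three. Section~\ref{sec:specific} treats local Hamiltonians. For spin chains at fixed temperature the comparison is as follows, with the earlier entries as tabulated in \cite{DLZ}.

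\begin{center}
\begin{tabular}{lll}
\hline
 & Ancilla qubits & Total simulation time\\
\hline
\cite{DZPL,Slezak} & 1 & $\Ot(n^{10}/\epsilon^4)$\\
\cite{WD} & 1 & $\Ot(n^{7}/\epsilon^2)$\\
\cite{CDZ} & 1 & $\Ot(n^{6}/\epsilon)$\\
\cite{DLZ} & $\Theta(n)$ & $\Ot(n/\epsilon)$\\
Corollary~\ref{cor:local} & 1 & $\Ot(n^3+n^2/\epsilon)$\\
Corollary~\ref{cor:local} & 3, with measurement & $\Ot(n^3+n^2\log^6(1/\epsilon))$\\
\hline
\end{tabular}
\end{center}
In the last two rows $\Ot$ hides only a factor $\sqrt{\log(n/\epsilon)}$.

\section{Weak Interaction Expansion}\label{sec:weak}

\subsection{Preliminaries and Notation}

The system has $n$ qubits and dimension $d=2^n$. We may apply $e^{-iH_St}$ for $t\ge0$, and the sum of these $t$ is the total simulation time. The other operations are Pauli rotations, ancilla resets and ancilla measurements. Classical random sampling is not counted.

We replace $H_S$ by $\beta H_S$, so that time is measured in units of $\beta$ and the target is $\rho=e^{-H_S}/\Tr e^{-H_S}$. Let $h$ be a known upper bound on the norm of the rescaled Hamiltonian. For a system operator $B$ we write $B(t)=e^{iH_St}Be^{-iH_St}=\sum_\nu e^{i\nu t}B_\nu$. Free evolution is $\cU_s=e^{s\partial}$ with $\partial=-i[H_S,\cdot\,]$.

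Each interaction draws a Hermitian Pauli string $A$ from a fixed distribution. Independently it draws an environment gap $\gamma$ from a density $p$ that is supported on $|\gamma-\frac12|\le\Gamma$ and satisfies
\begin{equation}\label{eq:p}
p(1-\gamma)=e^{1/2-\gamma}\,p(\gamma).
\end{equation}
Integrating gives $\EE e^{-\gamma}=e^{-1/2}$, and hence $\EE e^{-\gamma/2}\le e^{-1/4}$. On the system and the environment qubit $E$, set
\[
H=H_S+\gamma\proj{1}_E,\qquad G=A\otimes X_E,\qquad G(t)=e^{iHt}Ge^{-iHt},\qquad g(t)=\pi^{-1/2}e^{-t^2}.
\]
The spectrum of $H$ has width at most $\Lambda=2h+\Gamma+1$, so conjugation by $e^{yH}$ increases operator norms by at most $e^{|y|\Lambda}$.

Let $\epsilon\in(0,\frac12]$ be the target error and $\lambda$ the gap bound of Definition~\ref{def:gap} below. We fix
\begin{equation}\label{eq:params}
\chi=n+h,\qquad \eta=\frac{c_0\lambda^2\epsilon^2}{\chi},\qquad \ell=\ln\frac1\eta,\qquad T=\lceil\sqrt\ell\,\rceil,\qquad \frac1\tau=\lceil\Lambda+\ell\rceil .
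\end{equation}
Until Section~\ref{sec:specific} all constants, including those in $O(\cdot)$, are absolute. The small constant $c_0$ is chosen last, and no constant in an error estimate depends on it.

An \emph{interaction} of strength $\alpha$ is the following procedure.
\begin{enumerate}
\item Draw $A$ and $\gamma$, and reset $E$ to $\ket0$.
\item Apply the rotations $e^{-i\tau\alpha g(t)G}$ for $t=-T,-T+\tau,\dots,T$, with $e^{-iH\tau}$ between consecutive rotations.
\item Discard $E$ and evolve under $H_S$ for an exponentially distributed time of mean $4T$.
\end{enumerate}
Its expected duration is $6T$. The last step applies the channel $\cD=(1-4T\partial)^{-1}$.

Call an entire function $F$ a \emph{pulse} if $|F(x+iy)|\le25e^{-x^2}$ for real $x$ and $|y|\le1$. Define
\[
U[F]=\prod_{t\in\tau\mathbb Z}e^{-i\tau F(t)G(t)},
\]
with later times to the left. For a pulse $F$ and $|y|\le1$, the product $U[F(\cdot+iy)]$ has norm at most $\exp(\tau\sum_t|F(t+iy)|)=O(1)$. Dropping its factors with $|t|>T$ changes it by $O(e^{-T^2})=O(\eta)$. Step 2 equals the truncation of $e^{-iHT}U[\alpha g]e^{-iHT}$. For $0\le\alpha\le1$ an interaction is therefore within $O(\eta)$ in diamond norm of the channel $\Phi_\alpha$, where
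\begin{equation}
\Phi_z=\cD\,\cU_T\Psi_z\,\cU_T,\qquad
\Psi_z(\sigma)=\EE\Tr_E\big[U[zg]\,(\sigma\otimes\proj0)\,U[\bar zg]^\dagger\big].
\end{equation}

We use the weighted norm $\|\sigma\|_\rho=\|\rho^{-1/4}\sigma\rho^{-1/4}\|_2$ of \cite{TKRWV}, and the same symbol for the induced norm on maps. H\"older's inequality gives $\|\sigma\|_1\le\|\sigma\|_\rho$. Error terms in this norm are written $O_\rho(\cdot)$, and other operator-valued errors are in operator norm. The norm $\|\cM\|_\rho$ is the Hilbert--Schmidt operator norm of
\[
\widehat\cM(X)=\rho^{-1/4}\cM(\rho^{1/4}X\rho^{1/4})\rho^{-1/4}.
\]
Note that $\widehat\cU_s=\cU_s$ and $\widehat\cD=\cD$. For operators put $\widehat V=e^{H/4}Ve^{-H/4}$. Since $\rho^{-1/4}\bra aV\ket0\rho^{1/4}=e^{-a\gamma/4}\bra a\widehat V\ket0$ for $a=0,1$, we have
\begin{equation}\label{eq:sandwich}
\big\|\sigma\mapsto\Tr_E[V(\sigma\otimes\proj0)V'^\dagger]\big\|_\rho\le(1+e^{-\gamma/2})\,\|\widehat V\|\,\|\widehat{V'}\| .
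\end{equation}

\subsection{First and Second Order Terms}

Our basic tool says that conjugation by a Boltzmann factor shifts the pulse in imaginary time. On a grid this holds up to an exponentially small error. The proof is in Appendix~\ref{app:shift}.

\begin{lemma}[Imaginary Time Shift]\label{lem:shift}
For every pulse $F$ and $|y|\le\frac12$,
\[
e^{yH}U[F]e^{-yH}=U[F(\cdot+iy)]+O(\eta e^{-2\Lambda}).
\]
In particular the left side has norm $O(1)$. Also, $\tau\sum_{t\in\tau\mathbb Z}g(t)G(t)=\int g(t)G(t)\,dt+O(\eta e^{-2\Lambda})$.
\end{lemma}

The leading transitions are described by
\[
J_\gamma=\int g(t)e^{i\gamma t}A(t)\,dt=\sum_\nu e^{-(\nu+\gamma)^2/4}A_\nu,\qquad
\cT(\sigma)=\EE J_\gamma\sigma J_\gamma^\dagger,\qquad R=\EE J_\gamma^\dagger J_\gamma .
\]
Let $\cS$ be the $z^2$ coefficient of $\Psi_z$, let $N$ be the $z^2$ coefficient of $\EE\bra0U[zg]\ket0$, and put $N_y=\rho^yN\rho^{-y}$.

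\begin{lemma}[Second Order Expansion]\label{lem:second}
The following hold.
\begin{enumerate}
\item $\Psi_z$ is entire and even, $\|\cS\|_\rho=O(1)$, and $\Psi_\alpha=1+\alpha^2\cS+O_\rho(\alpha^4)$ for $|\alpha|\le\frac12$. Moreover $\|N_y\|=O(1)$ for $|y|\le\frac12$.
\item $\cS=\cT+N(\cdot)+(\cdot)N^\dagger+O_\rho(\eta)$ and $N+N^\dagger=-R+O(\eta)$.
\item $\widehat\cT$ is self-adjoint with norm at most $1$, and $\cT\rho=\rho^{1/2}R\rho^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evenness follows from $U[-zg]=Z_EU[zg]Z_E$. For $|z|\le1$, Lemma~\ref{lem:shift} and Eq.~\eqref{eq:sandwich} bound both $\|\Psi_z\|_\rho$ and $\|\rho^y\bra0U[zg]\ket0\rho^{-y}\|$ by constants. Cauchy's estimates give part 1.

The first order term of $U[zg]$ flips $E$, and its $\bra1\cdot\ket0$ block is $-iJ_\gamma+O(\eta e^{-2\Lambda})$ by Lemma~\ref{lem:shift}. The second order term is diagonal in $E$. This gives the formula for $\cS$. The $z^2$ coefficient of $\bra0U^\dagger U\ket0=1$, for real $z$, gives the formula for $N+N^\dagger$.

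Completing the square yields $\widehat J_\gamma=e^{1/16-\gamma/4}J_{\gamma-1/2}$. As $J_\omega^\dagger=J_{-\omega}$,
\[
\widehat\cT(X)=e^{1/8}\,\EE\big[e^{-\gamma/2}J_{\gamma-1/2}\,X\,J_{1/2-\gamma}\big].
\]
By Eq.~\eqref{eq:p}, $p(\gamma)e^{-\gamma/2}$ is invariant under $\gamma\mapsto1-\gamma$, so $\widehat\cT$ is self-adjoint. Its norm is at most $e^{-1/8}$ because $\|J_\omega\|\le1$. Finally, $\widehat\cT(\rho^{1/2})=\widehat\cT^\dagger(\rho^{1/2})=\rho^{1/4}R\rho^{1/4}$.
\end{proof}

Let $\overline B=\int k(t)B(t)\,dt=\sum_\nu\sech(\nu/4)B_\nu$, where $k(t)=2\sech(2\pi t)$ is a probability density. The Lindbladian of \cite{CKG} with transition part $\cT$ is
\[
\cL=\cT-\tfrac12\{R,\cdot\,\}-i\Big[\tfrac i2\textstyle\sum_\nu\tanh(\nu/4)R_\nu,\,\cdot\,\Big],
\qquad\text{equivalently}\qquad
\widehat\cL=\widehat\cT-\tfrac12\{\overline R,\cdot\,\}.
\]
The map $\widehat\cL$ is self-adjoint, has norm at most $2$, and annihilates $\rho^{1/2}$. It does not depend on $\alpha$, $\epsilon$, $T$ or $\tau$.

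\begin{definition}[Spectral Gap]\label{def:gap}
Throughout, $\lambda\in(0,1]$ is a known number such that $\langle X,\widehat\cL X\rangle\le-\lambda\|X\|_2^2$ for all $X$ orthogonal to $\rho^{1/2}$ in the Hilbert--Schmidt inner product.
\end{definition}

\subsection{Approximate Fixed Point and Contraction}

The maps $\cS$ and $\cL$ differ by a Lamb shift, so $\cS\rho$ need not vanish. We compensate by moving the reference state. Define
\begin{gather*}
\cY_0(\sigma)=-i\int_0^{1/2}\big(N_y\sigma-\sigma N_y^\dagger\big)\,dy,\qquad
\cV=\frac1{2T}\int_0^{2T}\cU_s\,ds,\\
\cY=\frac1{4T}\sum_{j\ge0}\Big(-\frac{\cV}{2}\Big)^{j}\,\cU_T\cY_0\,\cU_T,\qquad
\rho_\alpha=\rho+\alpha^2\cY\rho .
\end{gather*}
Write $\Phi^{(j)}$ for the $z^j$ coefficient of $\Phi_z$, and let
\begin{equation}\label{eq:Z}
\cZ=\big(\Phi_\alpha-\Phi_0-\alpha^2\Phi^{(2)}\big)+\alpha^2(\Phi_\alpha-\Phi_0)\cY .
\end{equation}
Both $\cY$ and $\cZ$ preserve Hermiticity. Lemma~\ref{lem:second} gives $\|\cY\|_\rho=O(1)$ and $\|\cZ\|_\rho=O(\alpha^4)$ for $\alpha\le\frac12$.

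\begin{lemma}[Approximate Fixed Point]\label{lem:fixed}
$\Phi_\alpha\rho_\alpha=\rho_\alpha+\cZ\rho+O_\rho(\alpha^2\eta)$.
\end{lemma}

\begin{proof}
Expanding the definitions gives
\[
\Phi_\alpha\rho_\alpha-\rho_\alpha-\cZ\rho=\alpha^2\big(\Phi^{(2)}\rho-(1-\Phi_0)\cY\rho\big),
\]
where $\Phi^{(2)}\rho=\cD\cU_T\cS\rho$. Integrating $\frac d{dy}(N_y\rho)=-[H_S,N_y\rho]$ gives $N\rho-\rho^{1/2}N\rho^{1/2}=[H_S,\int_0^{1/2}N_y\rho\,dy]$. By Lemma~\ref{lem:second},
\[
\cS\rho=N\rho+\rho N^\dagger-\rho^{1/2}(N+N^\dagger)\rho^{1/2}+O_\rho(\eta)=-\partial\,\cY_0\rho+O_\rho(\eta).
\]
On the other hand $\cU_{2T}-1=2T\cV\partial$, so
\[
1-\Phi_0=\cD(1-4T\partial-\cU_{2T})=-4T\,\cD\,(1+\cV/2)\,\partial .
\]
Hence $(1-\Phi_0)\cY\rho=-\cD\cU_T\partial\,\cY_0\rho=\Phi^{(2)}\rho+O_\rho(\eta)$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}
There is a constant $c_1>0$ such that, if $\eta\le\alpha^2\le c_1\lambda$ and $\Tr\sigma=0$, then
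\[
\|\Phi_\alpha\sigma\|_\rho\le(1-\alpha^2\lambda/2)\|\sigma\|_\rho .
\]
\end{lemma}

\begin{proof}
Let $X=\rho^{-1/4}(\cU_T\sigma)\rho^{-1/4}$, scaled so that $\|X\|_2=1$. It is orthogonal to $\rho^{1/2}$, and we must bound $\|\cD\widehat\Psi_\alpha X\|_2$. Put $v(B)=\|B-\cD B\|_2$. Since $\cD$ multiplies $B_\nu$ by $(1+4iT\nu)^{-1}$,
\begin{equation}\label{eq:deph}
\|\cD B\|_2^2=\|B\|_2^2-v(B)^2,\qquad \|[H_S,\cD B]\|_2=\frac{v(B)}{4T}.
\end{equation}
Let $W$ be the Hermitian part of $\widehat N-\overline N$. Lemma~\ref{lem:second} gives $\|W\|=O(1)$ and
\[
\operatorname{Re}\langle X,\widehat\cS X\rangle=\langle X,\widehat\cL X\rangle+\langle X,\{W,X\}\rangle+O(\eta).
\]
The operator $W$ is a commutator with $H_S$. Indeed $\widehat N-\overline N=[H_S,P_0]$ for
\[
P_0=\int_0^{1/4}N_{-y}\,dy-i\int k(t)\int_0^tN(s)\,ds\,dt,
\]
so $W=[H_S,P]$ with $P=(P_0-P_0^\dagger)/2$ and $\|P\|=O(1)$. For $X'=\cD X$ we have $\{W,X'\}=[H_S,\{P,X'\}]-\{P,[H_S,X']\}$. The map $[H_S,\cdot\,]$ is self-adjoint, so Eq.~\eqref{eq:deph} yields $|\langle X',\{W,X'\}\rangle|\le\|P\|v(X)/T$. Replacing $X'$ by $X$ changes this form by at most $4\|W\|v(X)$. Therefore
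\[
\|\widehat\Psi_\alpha X\|_2^2\le1-2\alpha^2\lambda+C\alpha^2v(X)+O(\alpha^4)
\]
for a constant $C$. Let $v'=v(\widehat\Psi_\alpha X)$, so that $v(X)\le v'+O(\alpha^2)$. By Eq.~\eqref{eq:deph} again,
\[
\|\cD\widehat\Psi_\alpha X\|_2^2\le1-2\alpha^2\lambda+C\alpha^2v'-v'^2+O(\alpha^4)\le1-2\alpha^2\lambda+O(\alpha^4).
\]
For small $c_1$ this is at most $1-\alpha^2\lambda$.
\end{proof}

\section{Cancelling the Bias}\label{sec:cancel}

We would like to subtract $\cZ$ from $\Phi_\alpha$, but that is not a physical operation. Suppose, however, that $\cZ=\sum_xw(x)\cM_x$ with $-1\le w\le1$, where the $\cM_x$ are completely positive and $\sum_x\cM_x\rho=\rho$. Then $\sum_x(1-w(x))\cM_x$ is completely positive and sends $\rho$ to $\rho-\cZ\rho$. Positivity costs only a multiple of the state we want. This section constructs enough such maps $\cM_x$ from forward evolution.

\subsection{Measurements That Preserve the Thermal State}

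A family $\{\cM_x\}$ of completely positive maps is \emph{exact} if $\sum_x\cM_x\rho=\rho$. It \emph{runs with overhead $b$} if some procedure either announces failure or reports an outcome $x$, in which case the unnormalized output is $\cM_x(\sigma)/b$. We use the same phrase for a single map.

For a pulse $F$ let $K[F]=e^{-H/2}U[F]e^{H/2}$. If $F$ is real on the real axis, then $U[F]$ is unitary and
\begin{equation}\label{eq:exact}
K[F]\,e^{-H}K[F]^\dagger=e^{-H}.
\end{equation}

\begin{definition}[Steps]
A \emph{step} is a wait or a probe. A \emph{wait} is a single map $\cU_s$ with $0\le s\le2T$. We assign it overhead $3/2$ by announcing failure with probability $1/3$, which simplifies the accounting of time. A \emph{probe} is specified by $A$, $\gamma$ and two pulses $u,u'$ that are real on the real axis. Its outcomes are $a\in\{0,1\}$ and $\zeta\in\{\pm1,\pm i\}$, with
\[
\cM_{a,\zeta}(\sigma)=\frac{q_a}8\,\cU_T\Tr_E\big[V_\zeta(\cU_T\sigma\otimes\proj a)V_\zeta^\dagger\big],\qquad
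V_\zeta=K[u]+\zeta K[u'],\qquad q_a=\frac{e^{-a\gamma}}{1+e^{-\gamma}} .
\]
\end{definition}

\begin{lemma}[Probes]\label{lem:probe}
Every probe is exact, and
\begin{equation}\label{eq:signal}
\frac2{q_0}\sum_\zeta\zeta\,\cM_{0,\zeta}(\sigma)=\cU_T\Tr_E\big[K[u](\cU_T\sigma\otimes\proj0)K[u']^\dagger\big].
\end{equation}
Up to diamond norm error $O(\eta)$, a probe runs with a constant overhead $b_0$, using three ancilla qubits, uncontrolled forward evolution for time $2T$, and $O(T/\tau)$ other operations. Its success probability, ideal or implemented, is at most $2/3$.
\end{lemma}

\begin{proof}
Summing over $\zeta$ removes the cross terms between $K[u]$ and $K[u']$. Since $\sum_aq_a\,\rho\otimes\proj a\propto e^{-H}$, exactness follows from Eq.~\eqref{eq:exact}. Equation~\eqref{eq:signal} follows from $\sum_\zeta\zeta=\sum_\zeta\zeta^2=0$.

Let $F=u(\cdot-i/2)$ and $F'=u'(\cdot-i/2)$. By Lemma~\ref{lem:shift}, $K[u]$ and $K[u']$ are within $O(\eta)$ of the truncations of $U[F]$ and $U[F']$ to $|t|\le T$. Prepare $E$ in $\ket a$ with probability $q_a$, and a second qubit $E'$ in $\ket+$. For $t=-T,\dots,T$ apply
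\[
\proj0_{E'}\otimes e^{-i\tau F(t)G}+\proj1_{E'}\otimes e^{-i\tau F'(t)G}
\]
divided by its norm, with $e^{-iH\tau}$ in between. Then measure $E'$ in the $X$ or the $Y$ basis, chosen uniformly, and assign the label $\zeta$ to the outcome $(\ket0+\bar\zeta\ket1)/\sqrt2$. Up to $O(\eta)$ this realizes $\cM_{a,\zeta}/b$, where $b$ is the product of the squared norms. The number $b$ depends only on the pulses and is at most a constant $b_1$. A final coin that succeeds with probability $b/(2b_1)$ makes the overhead $b_0=2b_1$. The success probability is then at most $\frac12+O(\eta)$.

It remains to apply each normalized factor. It is a contraction and a function of the commuting involutions $G$ and $Z_{E'}$. It therefore equals $e^{i\phi}\cos\vartheta$, where $\phi$ and $\vartheta$ are known real combinations of $1$, $G$, $Z_{E'}$ and $GZ_{E'}$. Prepare a third qubit $E''$ in $\ket0$, apply $e^{i\phi}e^{-i\vartheta Y_{E''}}$, measure $E''$, and announce failure on outcome $1$. This takes six Pauli rotations, and $E''$ is reused.
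\end{proof}

We treat probes as ideal until the end of the proof of Theorem~\ref{thm:three}.

\subsection{From Signed Combinations to Physical Maps}

A \emph{word} $\omega$ is a finite, possibly empty, sequence of steps. Composing them gives an exact family $\{\cM^\omega_x\}$, indexed by the list of outcomes. Its overhead $b_\omega\ge1$ is the product of the overheads of its steps. Fix an integer $M\ge2$ such that $\xi=2^{-M}\ge\eta$.

\begin{definition}[Cost]
A linear map $\cX$ has \emph{cost} at most $\kappa$ if
\[
\cX=\int\mu(d\omega)\sum_xw_\omega(x)\cM^\omega_x+\cR,\qquad
\int b_\omega\,\mu(d\omega)+\frac{\|\cR\|_\rho}{\xi}\le\kappa,
\]
where $\mu$ is a positive measure on words and the complex weights satisfy $|w_\omega|\le1$. We require $\mu$ and $w$ to be specified without reference to $H_S$, beyond the bounds $h$ and $\lambda$.
\end{definition}

Cost scales with $|c|$ under multiplication by a scalar $c$, and it is subadditive under sums and integrals. It is unchanged if $\cX$ is replaced by $\cX^\sharp:\sigma\mapsto\cX(\sigma^\dagger)^\dagger$, which conjugates the weights. We also use the following standard bound, proved in Appendix~\ref{app:schur}. For completely positive $\cM$,
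\begin{equation}\label{eq:schur}
\cM\rho\le a\rho\quad\text{and}\quad\cM^\dagger(1)\le b\qquad\Longrightarrow\qquad\|\cM\|_\rho\le\sqrt{ab}.
\end{equation}

\begin{lemma}[Positive Completion]\label{lem:complete}
The following hold.
\begin{enumerate}
\item If $\cX_1,\cX_2$ have costs at most $\kappa_1,\kappa_2$, then $\cX_1\cX_2$ has cost at most $4\kappa_1\kappa_2$.
\item If $\cX$ preserves Hermiticity and has cost at most $\kappa$, then there is a completely positive map $\cM$ that runs with overhead $3\kappa$, using only steps and classical coins, such that
\[
\cM\rho=\kappa\rho+\cX\rho+O_\rho(\kappa\xi),\qquad\|\cM\|_\rho\le3\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split the real and imaginary parts of $w_\omega$ into positive and negative parts. Equation~\eqref{eq:schur} then gives $\|\sum_xw_\omega(x)\cM_x^\omega\|_\rho\le4\sqrt{b_\omega}\le4b_\omega$. Let $m_j=\int b_\omega\,d\mu_j$ and $r_j=\|\cR_j\|_\rho/\xi$. Concatenating words represents $\cX_1\cX_2$ with cost at most $m_1m_2+4m_1r_2+4r_1m_2+\xi r_1r_2$, which proves part 1.

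In part 2 we have $\cX=(\cX+\cX^\sharp)/2$, so we may take the weights real. Let $|\mu|\le\kappa$ be the total mass of $\mu$, and set
\[
\cM=\int\mu(d\omega)\sum_x\big(1+w_\omega(x)\big)\cM_x^\omega+(\kappa-|\mu|)\,\mathrm{id}.
\]
Exactness gives $\cM\rho=\kappa\rho+(\cX-\cR)\rho$ and $\cM\rho\le2\kappa\rho$. To run $\cM$, choose $\omega$ with probability $2b_\omega\mu(d\omega)/(3\kappa)$, run it, and accept the outcome $x$ with probability $(1+w_\omega(x))/2$. With probability $(\kappa-|\mu|)/(3\kappa)$ do nothing and accept. These choices have total probability at most $1$, and in all other cases we announce failure. The result is $\cM/(3\kappa)$. In particular $\cM^\dagger(1)\le3\kappa$, and Eq.~\eqref{eq:schur} gives the norm bound.
\end{proof}

\subsection{The Cost of the Error Terms}

By Lemma~\ref{lem:shift}, an ordinary interaction applies $K[F]$ for a \emph{complex} pulse $F$, whereas probes use real ones. We pass from real to complex amplitudes by polynomial extrapolation. The next lemma is proved in Appendix~\ref{app:extra}.

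\begin{lemma}[Extrapolation]\label{lem:extra}
For each complex $z$ with $|z|\le1/M$ there is an explicit complex measure $m_z$ on $[-1,1]^2$, of total variation at most $9e^4$, with the following property. If $f$ is an entire operator-valued function on $\mathbb C^2$ with $\|f\|\le C$ for $|x_1|,|x_2|\le2$, then $f(z,iz)=\int f\,dm_z+O(C\xi)$.
\end{lemma}

\begin{lemma}[Cost of the Error Terms]\label{lem:cost}
The map $\cY$ has cost $O(M^2)$. If $\alpha\le1/(2M)$, then $\cZ$ has cost $O(M^4\alpha^4)$.
\end{lemma}

\begin{proof}
For $0\le y\le\frac12$ let $V_y(z)=e^{-yH}U[zg]e^{yH}$, and define
\[
\cX^y_{z,z'}(\sigma)=\EE\,\cU_T\Tr_E\big[V_y(z)(\cU_T\sigma\otimes\proj0)V_y(z')^\dagger\big].
\]
We first show that this map has cost $O(1)$ whenever $|z|,|z'|\le1/M$.

Let $g_\pm=g(\cdot\pm i(\frac12-y))$, $u_1=(g_++g_-)/2$ and $u_2=(g_+-g_-)/(2i)$. Then $u_1,u_2$ are real on the real axis and $g_+=u_1+iu_2$. The function $u_x=x_1u_1+x_2u_2$ is a pulse for all complex $|x_1|,|x_2|\le2$, because $4e^{9/4}/\sqrt\pi<25$. Lemma~\ref{lem:shift} shows that
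\[
f(x)=\widehat{K[u_x]}=e^{-H/4}U[u_x]e^{H/4}
\]
has norm $O(1)$ there. The same lemma, applied to $zg$ with shift $\frac12-y$, shows that $\widehat{V_y(z)}=f(z,iz)+O(\eta)$. By Lemma~\ref{lem:extra},
\[
\widehat{V_y(z)}=\int\widehat{K[u_x]}\,m_z(dx)+O(\xi).
\]
Substitute this on both sides of the input. Equations~\eqref{eq:sandwich} and \eqref{eq:signal} give
\[
\cX^y_{z,z'}=\EE\iint m_z(dx)\,m_{z'}(dx')^*\;\frac2{q_0}\sum_\zeta\zeta\,\cM_{0,\zeta}+O_\rho(\xi),
\]
where the probe has parameters $A,\gamma,u_x,u_{x'}$. Both measures have bounded variation and $\EE[1/q_0]=1+e^{-1/2}$. The cost is therefore $O(1)$.

Next consider the free evolutions. Split a duration $s$ into $\lceil s/2T\rceil$ waits. Then $\cD$ has cost at most $\sum_{j\ge1}(3/2)^je^{-(j-1)/2}$, which is finite since $3/2<e^{1/2}$. Similarly $\sum_j(-\cV/2)^j$ has cost at most $\sum_j(3/4)^j=4$.

The $z^2$ coefficient of $\cX^y_{z,0}$ is the map $\sigma\mapsto\cU_T(N_y\,\cU_T\sigma)$. By Cauchy's formula on the circle $|z|=1/M$, it has cost $O(M^2)$. So does its $\sharp$-conjugate, and hence so does $\cY$. In the same way, $\Phi_z=\cD\cX^0_{z,\bar z}$ has cost $O(1)$ on that circle, so $\Phi^{(j)}$ has cost $O(M^j)$. Only even $j$ occur. Summing the Taylor series shows that $\Phi_\alpha-\Phi_0$ has cost $O(M^2\alpha^2)$ and that $\Phi_\alpha-\Phi_0-\alpha^2\Phi^{(2)}$ has cost $O(M^4\alpha^4)$. Equation~\eqref{eq:Z} and part 1 of Lemma~\ref{lem:complete} finish the proof.
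\end{proof}

\section{General Systems}\label{sec:general}

We now restore the unit $\beta$ in statements about simulation time. Recall that $h\ge\beta\|H_S\|$ in the original units, that $\chi=n+h$, and that $\ell=O(\log(\chi/(\lambda\epsilon)))$.

\subsection{One Ancilla Qubit}

\begin{theorem}[One Ancilla Thermal State Prep]\label{thm:one}
Let $H_S$ be any $n$-qubit Hamiltonian, with $\lambda$ as in Definition~\ref{def:gap}. There is a fixed sequence of interactions that takes every input state to within $\epsilon$ of $\rho$ in trace norm. It uses one ancilla qubit, no measurements, and expected total simulation time
\[
O\Big(\frac{\beta\sqrt\ell}{\lambda^2}\Big(\chi+\frac1\epsilon\Big)\Big).
\]
\end{theorem}

\begin{proof}
Suppose $\eta\le\alpha^2\le c_1\lambda$, with $c_1$ decreased if necessary so that $\Tr\rho_\alpha\ge\frac12$. Let $\tilde\rho=\rho_\alpha/\Tr\rho_\alpha=\rho+O_\rho(\alpha^2)$. By Lemma~\ref{lem:fixed}, the traceless operator $\Phi_\alpha\tilde\rho-\tilde\rho$ is $O_\rho(\alpha^4)$. For any state $\sigma$,
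\[
\Phi_\alpha^L\sigma-\tilde\rho=\Phi_\alpha^L(\sigma-\tilde\rho)+\sum_{l<L}\Phi_\alpha^l(\Phi_\alpha\tilde\rho-\tilde\rho).
\]
Lemma~\ref{lem:contract} then gives, for a constant $C_1$,
\begin{equation}\label{eq:conv}
\|\Phi_\alpha^L\sigma-\rho\|_\rho\le e^{-L\alpha^2\lambda/2}\|\sigma-\rho\|_\rho+C_1\alpha^2/\lambda .
\end{equation}
Initially $\|\sigma-\rho\|_\rho\le\|\sigma\|_\rho\le\|\rho^{-1}\|^{1/2}\le e^\chi$.

Run stages $j=1,\dots,\lceil\log_2(2/\epsilon)\rceil$ with $\alpha^2=c\lambda2^{-j}$, where $c=\min\{c_1,1/(2C_1)\}$. All of these values exceed $\eta$ when $c_0$ is small. By Eq.~\eqref{eq:conv}, $O(\chi/\lambda^2)$ interactions in stage $1$ bring the weighted distance to at most $\frac12$. In stage $j\ge2$, $O(2^j/\lambda^2)$ interactions reduce the bound from $2^{1-j}$ to $2^{-j}$. The final distance is at most $\epsilon/2$, after $O(\lambda^{-2}(\chi+1/\epsilon))$ interactions of expected duration $6T$ each. Replacing each $\Phi_\alpha$ by the implemented interaction adds $O(\eta)$ in trace norm. These errors sum to at most $\epsilon/2$ when $c_0$ is small.
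\end{proof}

The proof uses only the inequality $1/\tau\ge\Lambda+\ell$. Letting $\tau\to0$ shows that the theorem also holds for continuous evolution under $H+\alpha g(t)G$, which is the type of model used in \cite{DZPL,WD,CDZ}.

\subsection{Three Ancilla Qubits}

\begin{theorem}[High-Precision Thermal State Prep]\label{thm:three}
Let $H_S$ be any $n$-qubit Hamiltonian, with $\lambda$ as in Definition~\ref{def:gap}. There is a routine with three ancilla qubits that accesses $H_S$ only through uncontrolled forward evolution and has the following property. On every input state it announces success with probability at least $1/3$, and its output conditioned on success is within $\epsilon$ of $\rho$ in trace norm. Repeating it until it succeeds takes expected total simulation time
\[
O\Big(\frac{\beta\sqrt\ell}{\lambda^2}\Big(\chi+\log^6\frac1\epsilon\Big)\Big).
\]
The expected number of other operations is at most $O((\Lambda+\ell)/\beta)$ times this bound. The second and third ancillas are used only in probes, of which there are at most nine in expectation.
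\end{theorem}

\begin{proof}
We construct a corrected interaction that fixes $\rho_\alpha$ to high accuracy, and a final map that converts $\rho_\alpha$ into $\rho$. We then show that the corrected dynamics converges and rarely fails.

\emph{Parameters.} Let $M=\lceil\log_2(C_2/\epsilon)\rceil$ for a large constant $C_2$, and $\xi=2^{-M}$. By Lemma~\ref{lem:cost} there is $\kappa=\Theta(M^4)$, with $\kappa\ge M^4$, such that $\cY$ has cost at most $\kappa$ and $\cZ$ has cost at most $\kappa\alpha^4$. For a small constant $c$ set
\[
\alpha^2=\frac{c\lambda}{\kappa M},\qquad L=\Big\lceil\frac{4M}{\alpha^2\lambda}\Big\rceil,\qquad k_1=\kappa\alpha^2,\qquad k_2=2\kappa\alpha^4 .
\]
Then $\alpha\le1/(2M)$, $\alpha^2\le c_1\lambda$, and
\begin{equation}\label{eq:small}
k_1\le c,\qquad k_2\le c\,\alpha^2\lambda,\qquad k_2L\le10c,\qquad L=O(M^6/\lambda^2).
\end{equation}
Since $k_2\xi=\Theta(\lambda^2\epsilon/M^6)$, a small $c_0$ in Eq.~\eqref{eq:params} ensures $\eta\le k_2\xi$. In particular $\eta\le\min\{\xi,\alpha^2\}$.

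\emph{The final map.} Apply Lemma~\ref{lem:complete} to $-\alpha^2\cY$, which has cost at most $k_1$. The resulting map $\cM_1$ satisfies $(1+k_1-\cM_1)\rho=\rho_\alpha+O_\rho(\xi)$ and $\|\cM_1\|_\rho\le3k_1\le\frac12$. Hence
\[
\cE=(1+k_1-\cM_1)^{-1}=\sum_{j\ge0}(1+k_1)^{-j-1}\cM_1^j
\]
is completely positive, and
\begin{equation}\label{eq:E}
\|\cE\|_\rho\le2,\qquad\cE\rho_\alpha=\rho+O_\rho(\xi).
\end{equation}
It runs with overhead $2$: choose $j$ with probability $\frac12(3k_1)^j(1+k_1)^{-j-1}$ and run $\cM_1$ that many times, announcing failure with the leftover probability.

\emph{The corrected interaction.} The map $k_2\alpha^2\cY-\cZ$ has cost at most $k_2k_1+k_2/2\le k_2$. Lemma~\ref{lem:complete} gives a map $\cM_2$ with overhead $3k_2$ and
\[
\cM_2\rho=k_2\rho_\alpha-\cZ\rho+O_\rho(k_2\xi).
\]
Define $\cQ=(\Phi_\alpha+\cM_2\cE)/(1+k_2)$. When $\cQ$ acts on $\rho_\alpha$, the term $\cZ\rho$ of Lemma~\ref{lem:fixed} cancels. With Eq.~\eqref{eq:E} we obtain
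\begin{equation}\label{eq:Q}
\cQ\rho_\alpha=\rho_\alpha+O_\rho(k_2\xi),\qquad\|\cQ-\Phi_\alpha\|_\rho=O(k_2).
\end{equation}
To run $\cQ$, perform an ordinary interaction with probability $1/(1+6k_2)$. Otherwise run $\cE$ followed by $\cM_2$, which realizes $\cM_2\cE/(6k_2)$. The overhead is $(1+6k_2)/(1+k_2)\le e^{5k_2}$.

\emph{The routine.} Run stage $1$ of Theorem~\ref{thm:one}, then run $\cQ$ a total of $L$ times, then run $\cE$. Stop at the first failure.

\emph{Convergence.} Stage $1$ produces a state $\sigma_0$ with $\|\sigma_0-\rho\|_\rho\le\frac12$. Write $\cQ^l\sigma_0=a_l\rho_\alpha+\delta_l$ with $\Tr\delta_l=0$. Then $a_0=1+O(\alpha^2)$ and $\|\delta_0\|_\rho\le1$. As long as $|a_l|\le2$, Eq.~\eqref{eq:Q} gives
\[
\cQ^{l+1}\sigma_0=a_l\rho_\alpha+\Phi_\alpha\delta_l+O_\rho\big(k_2(\|\delta_l\|_\rho+\xi)\big).
\]
Splitting the last term into a multiple of $\rho_\alpha$ and a traceless part changes its bound by a constant factor. By Lemma~\ref{lem:contract} and Eq.~\eqref{eq:small}, for small $c$,
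\[
\|\delta_{l+1}\|_\rho\le\Big(1-\frac{\alpha^2\lambda}4\Big)\|\delta_l\|_\rho+\frac{\alpha^2\lambda}4\,\xi,\qquad
|a_{l+1}-a_l|=O\big(k_2(\|\delta_l\|_\rho+\xi)\big).
\]
Induction gives $\|\delta_l\|_\rho\le e^{-l\alpha^2\lambda/4}+\xi$ and $|a_l-1|=O(\alpha^2+k_2L)\le\frac1{10}$ for all $l\le L$. In particular $\|\delta_L\|_\rho\le2\xi$. The unnormalized output on success is therefore
\[
s\,\cE\cQ^L\sigma_0=s\,\big(a_L\rho+O_\rho(\xi)\big),\qquad s=\frac12\Big(\frac{1+k_2}{1+6k_2}\Big)^L\ge\frac12e^{-50c}.
\]
For small $c$ and large $C_2$, its trace is at least $2/5$, and the normalized state is within $\epsilon/2$ of $\rho$.

\emph{Resources and implementation errors.} One attempt contains at most $L'=O(\lambda^{-2}(\chi+M^6))$ interactions. Each step fails with probability at least $1/3$, whatever the history, so an attempt executes at most three steps in expectation. Its expected duration is thus $O(TL')$, and it uses $O(TL'/\tau)$ other operations in expectation.

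Now replace the ideal interactions and probes by the implemented ones, one at a time in order of execution. The remainder of the routine is a trace-nonincreasing completely positive map. Each replacement therefore changes the unnormalized output, in trace norm, by $O(\eta)$ times the probability of reaching that operation. The total change is $O(\eta L')=O(c_0\epsilon)$. For small $c_0$, the success probability remains at least $1/3$ and the conditional error is at most $\epsilon$. These bounds hold for every input, including the state left by a failed attempt, so at most three attempts are needed in expectation.
\end{proof}

As with any randomized channel, the guarantee concerns the output averaged over the internal random choices. The accuracy is $2^{-M}$ while the coupling is only polynomially small in $M$, and this is the source of the exponential improvement.

\subsection{Zero Knowledge}

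In the setting of \cite{HW} the interaction is global and nothing is known about $H_S$ beyond a bound on its norm. Here the gap can be bounded directly.

\begin{theorem}[Zero Knowledge Gap]\label{thm:zero}
Let $A$ be uniform over all $4^n$ Pauli strings, let $\Gamma=2h+1$, and let $p(\gamma)=[\Gamma(1+e^{1/2-\gamma})]^{-1}$ on $|\gamma-\frac12|\le\Gamma$. For every $H_S$ and every finite $\beta$ one may take $\lambda=1/(7d\Gamma)$. The expected total simulation time is therefore
\[
\Ot\big(\beta d^2(1+h)^2(h+1/\epsilon)\big)\ \text{ with one ancilla},\qquad
\Ot\big(\beta d^2(1+h)^3\big)\ \text{ with three},
\]
where $\Ot$ hides factors polylogarithmic in $d$, $1+h$ and $1/\epsilon$.
\end{theorem}

\begin{proof}
The function $p$ integrates to $1$ and satisfies Eq.~\eqref{eq:p}. Work in an eigenbasis of the rescaled Hamiltonian, with energies $E_1\le\dots\le E_d$ and thermal probabilities $\rho_j$. The Pauli average gives $\EE[A_{ij}A_{kl}^*]=\delta_{ik}\delta_{jl}/d$. Hence
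\[
\cT(\sigma)=\sum_{i,j}r(E_i-E_j)\,\sigma_{jj}\proj i,\qquad r(\nu)=\frac1d\,\EE\,e^{-(\nu+\gamma)^2/2},
\]
and $R$ is diagonal with entries $R_j=\sum_ir(E_i-E_j)$. For $-2h\le\nu\le0$, restrict the average to $\frac12\le\nu+\gamma\le\frac32$, where $p\ge1/(2\Gamma)$. This gives $r(\nu)\ge e^{-9/8}/(2d\Gamma)\ge\lambda$.

For $i\neq j$, the operator $\ket i\!\bra j$ is an eigenvector of $-\widehat\cL$ with eigenvalue $(R_i+R_j)/2\ge r(0)\ge\lambda$. On diagonal operators $\cL$ generates a Markov chain with rates $r$, which is reversible by Lemma~\ref{lem:second}. For $X=\sum_j\sqrt{\rho_j}f_j\proj j$ with $\sum_j\rho_jf_j=0$, keeping only the transitions to and from the state $1$ gives
\[
-\langle X,\widehat\cL X\rangle=\frac12\sum_{i,j}\rho_j\,r(E_i-E_j)|f_i-f_j|^2\ge\lambda\sum_j\rho_j|f_j-f_1|^2\ge\lambda\|X\|_2^2 .
\]
The time bounds follow from Theorems~\ref{thm:one} and \ref{thm:three}.
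\end{proof}

To compare with Eq.~\eqref{eq:HW}, which has no explicit factor of $\beta$, let $\Delta$ be a lower bound on the gap above the ground space. For instance $\Delta=\delta_{\min}$ is allowed. For $\beta\ge\beta_0=\Delta^{-1}\ln(8d/\epsilon)$, the thermal state is within $2de^{-\beta\Delta}\le\epsilon/4$ of the maximally mixed state on the ground space. It then suffices to prepare the state at $\beta_0$ to error $\epsilon/2$. For every $\beta\in(0,\infty]$ the time is thus $\Ot(d^2\|H_S\|^3/(\Delta^4\epsilon))$ with one ancilla and $\Ot(d^2\|H_S\|^3/\Delta^4)$ with three. Unlike the channel of \cite{HW}, ours uses a time-dependent coupling.

\section{Specific Systems}\label{sec:specific}

Local interactions give polynomial cost whenever the gap is known. Let $\cL_{\rm loc}$ be the Lindbladian of \cite{CKG} with filter proportional to $e^{-t^2/\beta^2}$ and Gaussian weight $e^{-(\beta\omega+1)^2/2}$, summed over all single-site Pauli jumps. Its spectral gap is bounded below independently of the system size in the following two cases.
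\begin{enumerate}
\item[(a)] $H_S$ is a nearest-neighbor open chain with terms of norm at most $1$ and a fixed number of qubits per site, at any fixed finite $\beta$ \cite[Theorem I.1]{BC}.
\item[(b)] $H_S$ is a geometrically local qubit Hamiltonian with bounded terms on a lattice of fixed dimension, at any fixed $\beta$ below a size-independent threshold \cite{RFA}.
\end{enumerate}

\begin{corollary}[Local Hamiltonians]\label{cor:local}
In cases (a) and (b), the thermal state can be prepared from any input to trace norm error $\epsilon$ in expected total simulation time
\[
O\Big(\big(n^3+n^2/\epsilon\big)\sqrt{\log(n/\epsilon)}\Big)\qquad\text{or}\qquad
O\Big(\big(n^3+n^2\log^6(1/\epsilon)\big)\sqrt{\log(n/\epsilon)}\Big),
\]
with one or three ancilla qubits respectively. The constants depend on $\beta$ and the locality parameters.
\end{corollary}

\begin{proof}
Let $A$ be a uniformly random single-site Pauli jump. The normal density with mean $1$ and variance $1$ satisfies Eq.~\eqref{eq:p}. With this density and $\gamma=-\beta\omega$, our $\cL$ equals $\cL_{\rm loc}$ times a factor $\Theta(1/n)$, so its gap is $\Omega(1/n)$.

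Now condition on $|\gamma-\frac12|\le\Gamma$, and let $\delta$ be the probability discarded. The kept part and the discarded part both satisfy Eq.~\eqref{eq:p}. Since $\widehat\cL$ is linear in $p$ and has norm at most $2$ for any such density, the gap decreases by at most $2\delta$. Taking $\Gamma=O(\sqrt{\log n})$ therefore keeps $\lambda=\Omega(1/n)$. As $\chi=O(n)$, Theorems~\ref{thm:one} and \ref{thm:three} give the claim.
\end{proof}

\section{Conclusion}

High-precision thermal state preparation does not require reversed or controlled evolution under the system Hamiltonian, nor a number of ancillas that grows with the precision. Repeated interactions with one qubit do almost all of the work, and a constant expected number of heralded measurements removes their bias.

The result has limitations. Polylogarithmic cost is proved here only with three ancillas and measurement. With one unmeasured ancilla we improve the dependence on system size, but the dependence on the error remains $1/\epsilon$, and we do not know whether that is necessary. Our constants are large and unoptimized, so we make no claim of practical advantage at small sizes. For spin chains, the parallel routine of \cite{DLZ} has the smaller bound when $\epsilon$ is above roughly $n^{-2}$, at the price of $\Theta(n)$ ancillas. It would be interesting to localize the correction of Section~\ref{sec:cancel} and combine it with a parallel environment, which might give total simulation time $n\,\mathrm{polylog}(n/\epsilon)$.

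\begin{thebibliography}{99}
\bibitem{CKG} C.-F. Chen, M. J. Kastoryano and A. Gily\'en, An efficient and exact noncommutative quantum Gibbs sampler, arXiv:2311.09207.
\bibitem{DLL} Z. Ding, B. Li and L. Lin, Efficient quantum Gibbs samplers with Kubo--Martin--Schwinger detailed balance condition, arXiv:2404.05998.
\bibitem{TD} B. M. Terhal and D. P. DiVincenzo, Problem of equilibration and the computation of correlation functions on a quantum computer, Phys. Rev. A 61, 022301 (2000).
\bibitem{HW} M. Hagan and N. Wiebe, The thermodynamic cost of ignorance: thermal state preparation with one ancilla qubit, arXiv:2502.03410.
\bibitem{HPP} D. Hahn, S. A. Parameswaran and B. Placke, Provably efficient quantum thermal state preparation via local driving, arXiv:2505.22816.
\bibitem{LA} J. Lloyd and D. A. Abanin, Quantum thermal state preparation for near-term quantum processors, arXiv:2506.21318.
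\bibitem{DZPL} Z. Ding, Y. Zhan, J. Preskill and L. Lin, Simple and efficient end-to-end quantum thermal and ground state preparation, arXiv:2508.05703.
\bibitem{Slezak} S. Slezak, M. Scandi, \'A. M. Alhambra, D. Stilck Fran\c{c}a and C. Rouz\'e, Polynomial-time thermalization and Gibbs sampling from system-bath couplings, arXiv:2601.16154.
\bibitem{WD} K. Wang and Z. Ding, Beyond Lindblad approximation: rigorous guarantees for thermal and ground state preservation under system-bath interactions, arXiv:2512.03457.
\bibitem{CDZ} H. Chen, Z. Ding and R. Zhang, Overcoming the Lamb shift in system-bath interaction models via KMS detailed balance: high-accuracy thermalization with time-bounded interactions, arXiv:2604.15616.
\bibitem{Ong} C. Ong, S. A. Parameswaran, B. Placke and D. Hahn, Rigorous error bounds for dissipative thermal state preparation from weak system-bath coupling, arXiv:2605.03011.
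\bibitem{DLZ} Z. Ding, B. Li and R. Zhang, Efficient thermalization of one-dimensional noncommuting Hamiltonians via system-bath interactions with $\Theta(n)$ ancilla qubits, arXiv:2611.03422.
\bibitem{TBG} K. Temme, S. Bravyi and J. M. Gambetta, Error mitigation for short-depth quantum circuits, Phys. Rev. Lett. 119, 180509 (2017).
\bibitem{Crooks} G. E. Crooks, Quantum operation time reversal, Phys. Rev. A 77, 034101 (2008).
\bibitem{Fill} J. A. Fill, An interruptible algorithm for perfect sampling via Markov chains, Ann. Appl. Probab. 8, 131 (1998).
\bibitem{TKRWV} K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf and F. Verstraete, The $\chi^2$-divergence and mixing times of quantum Markov processes, J. Math. Phys. 51, 122201 (2010).
\bibitem{BC} T. Bergamaschi and C.-F. Chen, Fast mixing of quantum spin chains at all temperatures, arXiv:2510.08533.
\bibitem{RFA} C. Rouz\'e, D. Stilck Fran\c{c}a and \'A. M. Alhambra, Efficient thermalization and universal quantum computing with quantum Gibbs samplers, arXiv:2403.12691.
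\bibitem{TW} L. N. Trefethen and J. A. C. Weideman, The exponentially convergent trapezoidal rule, SIAM Rev. 56, 385 (2014).
\end{thebibliography}

\appendix
\section{Technical Proofs}

\subsection{Imaginary Time Shift}\label{app:shift}

The argument is the usual one for the exponential accuracy of the trapezoidal rule \cite{TW}, applied to an ordered product.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
For $|\operatorname{Im}s|\le1$ let
\[
Q(s)=\prod_{t\in\tau\mathbb Z}e^{-i\tau F(t+s)G(t+s)}=e^{iHs}\,U[F(\cdot+s)]\,e^{-iHs}.
\]
The product converges locally uniformly, so $Q$ is continuous on the strip and holomorphic inside it. The first expression shows that $Q$ has period $\tau$. Since $\tau\sum_t|F(t+s)|\le25(\sqrt\pi+1)$, the second shows that $\|Q(s)\|=O(e^\Lambda)$.

Write $Q(s)=\sum_jQ_je^{2\pi ijs/\tau}$. Moving the contour in the integral for $Q_j$ to $\operatorname{Im}s=\pm1$ gives $\|Q_j\|=O(e^{\Lambda-2\pi|j|/\tau})$. For $|\operatorname{Im}s|\le\frac12$ it follows that
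\[
\|Q(s)-Q_0\|=O(e^{\Lambda-\pi/\tau})=O(\eta e^{-2\Lambda}),
\]
where we used $1/\tau\ge\Lambda+\ell$. More precisely, the bound is $O(\eta e^{-(\pi-1)\Lambda})$. Comparing $Q(iy)$ with $Q(0)=U[F]$ in this way would lose a factor $e^{\Lambda/2}$ on conjugation, so we estimate the conjugated function directly.

Fix $|y|\le\frac12$ and put $Q^y(s)=e^{yH}Q(s)e^{-yH}$. Then $Q^y(0)=e^{yH}U[F]e^{-yH}$ and $Q^y(iy)=U[F(\cdot+iy)]$. On the line $\operatorname{Im}s=\pm1$ we have $\|Q^y(s)\|=O(e^{(1\mp y)\Lambda})$. A Fourier mode $j\ne0$ that is estimated on this line therefore contributes
\[
O\big(e^{(1\mp y)\Lambda-2\pi|j|/\tau}\big)\ \text{ at } s=0,\qquad
O\big(e^{(1\mp y)(\Lambda-2\pi|j|/\tau)}\big)\ \text{ at } s=iy .
\]
Since $\frac12\le1\mp y\le\frac32$, both bounds sum over $j\neq0$ to $O(e^{\Lambda/2-\pi/\tau})=O(\eta e^{-2\Lambda})$. The constant mode cancels in $Q^y(0)-Q^y(iy)$, which proves the first claim.

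For the second claim, apply the estimate for $Q(s)-Q_0$ to the function $\tau\sum_tg(t+s)G(t+s)$. It also has period $\tau$ and norm $O(e^\Lambda)$ on the strip, and its constant mode is $\int g(t)G(t)\,dt$.
\end{proof}

\subsection{Weighted Norm of a Completely Positive Map}\label{app:schur}

\begin{proof}[Proof of Eq.~\eqref{eq:schur}]
The hypotheses say that $\widehat\cM(\rho^{1/2})\le a\rho^{1/2}$ and $\widehat\cM^\dagger(\rho^{1/2})\le b\rho^{1/2}$. The map $\mathcal N=\widehat\cM^\dagger\widehat\cM$ preserves positivity, so $\mathcal N^j(\rho^{1/2})\le(ab)^j\rho^{1/2}$ for all $j$. Every Hermitian operator lies between two multiples of $\rho^{1/2}$, so the spectral radius of $\mathcal N$ is at most $ab$. Since $\mathcal N$ is self-adjoint, its spectral radius equals its norm, which is $\|\cM\|_\rho^2$.
\end{proof}

\subsection{Extrapolation}\label{app:extra}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
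Let $F_M(\phi)=\sum_{|j|<M}(1-|j|/M)e^{ij\phi}$ be the Fej\'er kernel, which is nonnegative with mean $1$. The de la Vall\'ee Poussin kernel $D=2F_{2M}-F_M$ is even, has degree below $2M$, and has Fourier coefficients equal to $1$ for $|j|\le M$. The mean of $|D|$ is at most $3$.

The function $e^{2iM\phi}D(\phi)$ is a polynomial in $e^{i\phi}$, and the mean modulus of a polynomial over a circle increases with the radius. Together with evenness, this shows that the mean of $|D(\phi+iy)|$ over real $\phi$ is at most $3e^{2M|y|}$.

Choose $\phi_z$ with $\cos\phi_z=z$. Since $|\cos(x+iy)|\ge|\sinh y|$, we have $|\operatorname{Im}\phi_z|\le|z|\le1/M$. Let $\pi_z$ be the image of the measure $D(\phi_z-\phi)\,d\phi/2\pi$ on $[0,2\pi]$ under $\phi\mapsto\cos\phi$. It has total variation at most $3e^2$, and $\int P\,d\pi_z=P(z)$ for every polynomial $P$ of degree at most $M$.

Set $m_z=\pi_z\otimes\pi_{iz}$. It reproduces the value at $(z,iz)$ of the Taylor polynomial of $f$ of total degree $M$. By Cauchy's estimate for $t\mapsto f(tx)$, the homogeneous part of $f$ of degree $j$ has norm at most $C2^{-j}$ when $|x_1|,|x_2|\le1$. The remaining terms therefore contribute at most $(1+9e^4)C2^{-M}$.
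\end{proof}

\end{document}
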